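\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\oM}{\overline{M}}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calF}{\mathcal F}
\newcommand{\calB}{\mathcal B}
\newcommand{\calR}{\mathcal R}
\newcommand{\IH}{I\!H}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Hodge and signature theorems for arbitrarily warped metrics on manifolds with fibration boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

On a closed manifold the harmonic forms compute the cohomology, and those of middle degree compute the signature. On an open manifold the corresponding $L^2$ statements depend on the shape of the end, and they have been found one family of metrics at a time. Atiyah, Patodi and Singer \cite{APS} treated cylindrical ends. Cheeger \cite{Ch} treated conical singularities, where the answer is intersection cohomology. When the cross-section of the end is a fibre bundle, the signature acquires a correction, Dai's invariant $\tau=\sum_{s\ge2}\tau_s$ of the Leray--Serre spectral sequence \cite{Dai}. Hodge and signature theorems of this kind are proved for cone bundles in \cite{CD,HM}, for complete edge metrics in \cite{HM}, and for fibred boundary and fibred cusp metrics in \cite{HHM}.

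Hunsicker \cite{Hu} separated the summands $\tau_s$. She considered incomplete metrics whose fibres shrink like the $c$-th power of the distance to the singular set, $0\le c\le1$. She showed that their $L^2$ cohomology is intersection cohomology of a perversity depending on $c$, and that their signature involves only a tail of the series $\sum\tau_s$. Bei \cite{Bei} extended the Hodge theorem to stratified spaces of any depth, and Friedman and Hunsicker \cite{FH} developed the additivity theory of these signatures. Conjecture 2 of \cite{Hu} predicts analogous results for complete metrics lying between cylinders and fibred cusps. We have not found a proof of it in the literature. Those metrics, and the Tian--Yau metrics, were among the motivations for the pseudodifferential calculus of Grieser and Hunsicker \cite{GH}, which Mazzeo and Zhu \cite{MZ} have used to find the $L^2$ harmonic forms on four dimensional Tian--Yau spaces. All of these theorems concern particular warping functions. Arbitrary ones were allowed by Gol'dshtein, Kuz'minov and Shvedov \cite{GKS} for singly warped products, where no spectral sequence enters.

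In this paper we prove Hodge and signature theorems in which the base and the fibre each carry an arbitrary warping function, and the metric may be complete or incomplete.

Let $\oM$ be a compact oriented manifold of dimension $n\ge2$, with interior $M$ and boundary $Y$. Let $\phi:Y\to B$ be a fibre bundle with fibre $F$, and put $b=\dim B$, $f=\dim F$. Let $X$ be the space obtained from $\oM$ by collapsing the fibres. Write the end of $M$ as $[0,L)\times Y$ with $0<L\le\infty$, the boundary lying at $r=L$. We consider metrics $g$ which are quasi-isometric on the end to
\begin{equation}\label{eq:metric}
dr^2+u(r)^2\phi^*ds_B^2+v(r)^2h,\qquad v\le Cu .
\end{equation}
Here $h$ is a nonnegative symmetric two-tensor which is a metric on each fibre, and $u,v$ are any positive continuous functions. The inequality $v\le Cu$ makes the quasi-isometry class independent of $h$. Integrals of functions of $r$ are taken over $[0,L)$.

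As in \cite{Hu}, the spaces of harmonic forms attached to the maximal and minimal extensions of $d$ are
\[
\calH^*_{M,m}=\ker d_{max}\cap\ker\delta_{min},\qquad \calH^*_{m,M}=\ker d_{min}\cap\ker\delta_{max}.
\]
When $L=\infty$ both are the space $\calH^*_{(2)}$ of all $L^2$ harmonic forms. We write $\IH^*_{[j]}(X,B)$ for the intersection cohomology whose local groups along $B$ are the $H^q(F)$ with $q\le j$. Put
\[
W^k_q=u^{\,b-2(k-q)}\,v^{\,f-2q}.
\]
Let $j_k$ be the largest $q\in\{0,\dots,f\}$ with $\int W^k_q<\infty$, and let $l_k$ be the largest with $\int 1/W^k_q=\infty$. In each case take $-1$ if there is no such $q$.

\begin{theorem}\label{th:hodge}
For the metric (\ref{eq:metric}), let $(\calH^k,j,i)$ be either of the triples
\[
\big(\calH^k_{M,m},\ j_k,\ \max(j_{k-1},l_{k-1})\big),\qquad
\big(\calH^k_{m,M},\ \min(j_k,l_k),\ l_{k-1}\big).
\]
If $j\le i$, then
\[
\calH^k\cong\im\big(\IH^k_{[j]}(X,B)\longrightarrow \IH^k_{[i]}(X,B)\big).
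\]
If $j>i$, then $\calH^k$ is infinite dimensional if and only if some integer $q\le j$ satisfies one of
\begin{itemize}
\item[(a)] $q>i$, $1\le k-q\le b$ and $H^q(F)\neq0$;
\item[(b)] $q>i+1$ and $0\le k-q\le b$.
\end{itemize}
If $j>i$ and there is no such $q$, then $\calH^k\cong H^k(M)$ for $k\le i+1$, and $\calH^k\cong \IH^k_{[i]}(X,B)$ for $k>i+1$.
\end{theorem}

Now let $4$ divide $n$. We say that the $L^2$ signature $\sigma_{(2)}(M,g)$ is \emph{defined} if the form $\int_M\omega\wedge\omega'$ on $\calH^{n/2}_{m,M}$ has finite rank. It is then the signature of that form. Let $\sigma(M)$ be the signature on $\im(H^{n/2}(\oM,Y)\to H^{n/2}(\oM))$.

\begin{theorem}\label{th:signature}
For the metric (\ref{eq:metric}), put $\lambda_s=v^{s-1}/u^s$ and
\[
\Sigma=\Big\{s\in\mathbb Z:\ \int\lambda_s<\infty,\ \int 1/\lambda_s=\infty\Big\}.
\]
The $L^2$ signature is defined if $1\notin\Sigma$. Whenever it is defined,
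\[
\sigma_{(2)}(M,g)=\sigma(M)+\sum_{s\in\Sigma,\ s\ge2}\tau_s .
\]
\end{theorem}

The metrics of \cite{Hu} are those with $L=1$, $u=1$ and $v=(1-r)^c$. For them $i=j$ in both triples. In the maximal case $j$ is the largest $q\le f$ below $\frac f2+\frac1{2c}$, as in the Poincar\'e lemma of that paper, and $\Sigma=\{s\ge 1+\frac1c\}$. Proposition \ref{prop:closed} recovers the statement about unreduced cohomology as well. The complete case gives the following, where $\underline{\mathfrak m}$ and $\overline{\mathfrak m}$ are the middle perversities.

\begin{corollary}\label{cor:conj}
Let $g$ be quasi-isometric on the end to $R^{2c}(dR^2+h)+\phi^*ds_B^2$, where $R\in[1,\infty)$ and $-1\le c<0$. Put $\kappa=\lfloor-\frac1{2c}\rfloor$ if $f+1$ is even, and $\kappa=\lfloor-\frac1{2c}-\frac12\rfloor$ if $f+1$ is odd. Then
\[
\calH^k_{(2)}\cong\im\big(\IH^k_{\underline{\mathfrak m}+\kappa}(X,B)\to \IH^k_{\overline{\mathfrak m}-\kappa}(X,B)\big),
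\qquad \sigma_{(2)}(M,g)=\sigma(M)+\sum_{s\ge2+2\kappa}\tau_s .
\]
\end{corollary}

This is Conjecture 2 of \cite{Hu}, with the integer $m$ there read as the codimension $f+1$ of $B$, and with one correction. The Hodge formula there is printed with a rounding one higher than that of the signature formula. The lower rounding is right for both, and at $c=-1$ it is the one that agrees with \cite{HHM}. In Section \ref{sec:ex} we also find the $L^2$ harmonic forms for ends of Tian--Yau type in every dimension.

Both theorems come from a more general one. Call a flag of subbundles $TY=V_0\supset V_1\supset\dots\supset V_m\supset V_{m+1}=0$ \emph{transitive} if the vector fields whose flows preserve it span $TY$ at every point. Towers of fibrations of any height, contact structures, and linear foliations of tori all give transitive flags. Choose a complement $H_a$ to $V_{a+1}$ in $V_a$, of rank $f_a$, and a metric $h_a$ on it. Consider metrics quasi-isometric on the end to
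\begin{equation}\label{eq:flagmetric}
dr^2+\sum_{a=0}^m u_a(r)^2h_a,\qquad u_{a+1}\le Cu_a,
\end{equation}
with $u_a$ positive and continuous. Forms on $Y$ split according to multidegrees $\bp=(p_0,\dots,p_m)$, $0\le p_a\le f_a$, and we give $\bp$ the weight $W_\bp=\prod u_a^{f_a-2p_a}$. We assume:
\begin{itemize}
\item[(C)] if $\bp$ and $\bq$ have the same total degree, then $W_\bp/W_\bq$ or $W_\bq/W_\bp$ is bounded.
\end{itemize}
This is automatic if $m\le1$. It also holds if each $u_a$ is a product of powers of $e^r$, $r$ and $\log r$ near $r=\infty$. Put
\[
P=\Big\{\bp:\int W_\bp<\infty\Big\},\qquad Q=\Big\{\bp:\int 1/W_\bp=\infty\Big\}.
\]
For a set $S$ of multidegrees, let $\Omega_S$ be the space of smooth forms on $Y$ with components only in $S$. Let $C^k(S)$ consist of the smooth $k$-forms on $\oM$ whose pullback to $Y$ lies in $\Omega_S$, and let $Z^k(S)$ consist of the closed ones. Define
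\[
I^k(S,S')=Z^k(S)\big/\,\overline{Z^k(S)\cap dC^{k-1}(S')},
\]
with the closure taken in the $C^\infty$ topology. Finally, when $4$ divides $n$, the exact $n/2$-forms on $Y$ carry the symmetric linking form $\Lambda(d\gamma,d\gamma')=\int_Y\gamma\wedge d\gamma'$.

\begin{theorem}\label{th:flag}
Let $g$ be as in (\ref{eq:flagmetric}), with the flag transitive and (C) satisfied.
\begin{itemize}
\item[(i)] There are natural injections with dense image
\[
I^k(P,P\cup Q)\longrightarrow\calH^k_{M,m},\qquad I^k(P\cap Q,Q)\longrightarrow\calH^k_{m,M}.
\]
In particular each is an isomorphism if either side is finite dimensional.
\item[(ii)] Let $4$ divide $n$, and let $\calB$ be the space of exact $n/2$-forms in $\Omega_{P\cap Q}$. Then $\sigma_{(2)}(M,g)$ is defined if and only if $\Lambda$ has finite rank on $\calB$. In that case $\sigma_{(2)}(M,g)=\sigma(M)+\sgn(\Lambda|_\calB)$.
\end{itemize}
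\end{theorem}

Examples in Section \ref{sec:ex} show that neither transitivity nor (C) can be omitted from Theorem \ref{th:flag}, and that $v\le Cu$ cannot be omitted from Theorem \ref{th:hodge}.

The proof needs no parametrix and no closed range. We approximate the identity on $\Omega^*(Y)$ by chain maps of finite rank which respect the flag. This reduces the analysis on the end to scalar problems on an interval. The idea of smoothing by means of flag-preserving vector fields comes from Sarkaria's finiteness theorem for transitive foliations \cite{Sk}. The passage to finite rank is Lidskii's summation method \cite{Li}.

\section{Background}

\subsection{Intersection Cohomology}

A form on $Y$ has \emph{fibre degree at most $j$} if it vanishes whenever $j+1$ of its arguments are vertical. We use the de Rham model of intersection cohomology \cite{Bry,Sa}. In it, $\IH^*_{[j]}(X,B)$ is the cohomology of the complex of smooth forms $\omega$ on $\oM$ such that the pullbacks of $\omega$ and $d\omega$ to $Y$ have fibre degree at most $j$. These groups are finite dimensional. They equal $H^*(\oM,Y)$ for $j<0$ and $H^*(M)$ for $j\ge f$. In the notation of \cite{Hu} the perversity is $f-1-j$. The perversities $\underline{\mathfrak m}+\kappa$ and $\overline{\mathfrak m}-\kappa$ correspond to $j=\lfloor\frac{f-1}2\rfloor-\kappa$ and $j=\lfloor\frac f2\rfloor+\kappa$.

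\subsection{Geometry of Fibre Bundles and Flags}

A tower of fibrations $Y=Y_m\to\dots\to Y_0$ defines the flag $V_a=\ker(TY\to TY_{a-1})$, $1\le a\le m$. Take a vector field on $Y_a$, vertical over $Y_{a-1}$ if $a\ge1$, and lift it through the tower by connections. The lift preserves the flag, and such lifts span $V_a/V_{a+1}$. So the flag is transitive. In particular (\ref{eq:metric}) is the case $m=1$ of (\ref{eq:flagmetric}).

Let $\|\cdot\|$ be the $L^2$ norm on $Y$ for the metric $\sum h_a$. A form $\omega=\alpha(r)+dr\wedge\beta(r)$ on the end is closed when $d\alpha=0$ and $\alpha'=d\beta$. Its squared norm is
\[
\int\big(\|\alpha(r)\|_r^2+\|\beta(r)\|_r^2\big)\,dr,\qquad\text{where }\ \|\alpha\|_r^2=\sum_\bp W_\bp(r)\|\alpha_\bp\|^2 .
\]
For a fixed nonzero $k$-form $\alpha$ on $Y$, condition (C) makes $\|\alpha\|_r^2$ comparable to the largest weight occurring in $\alpha$. Hence
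\begin{equation}\label{eq:PQ}
\alpha\in\Omega_P\iff\int\|\alpha\|_r^2\,dr<\infty,\qquad
\alpha\in\Omega_Q\iff\int\|\alpha\|_r^{-2}\,dr=\infty .
\end{equation}

Call a set $S$ of multidegrees \emph{admissible} if it is stable under moving one unit from $p_a$ to $p_{a'}$ with $a'<a$. Such a move multiplies the weight by the bounded function $(u_a/u_{a'})^2$. So $P$, $Q$, $P\cup Q$ and $P\cap Q$ are admissible. So is the set of $\bq$ having the same total degree as a given $\bp$ and having $W_\bq/W_\bp$ bounded. Thus, if an $L^2$ bounded operator $T$ preserves degree and preserves $\Omega_S$ for every admissible $S$, then by applying it to each $\alpha_\bp$ we get
\begin{equation}\label{eq:uniform}
\|T\alpha\|_r\le C\,\|T\|\,\|\alpha\|_r,
\end{equation}
with $C$ independent of $r$ and $T$. If a vector field $\zeta$ preserves the flag, then the derivation $\calL_\zeta$ preserves the annihilator of each $V_a$. It therefore preserves $\Omega_S$ for admissible $S$.

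Put $\bp^*=(f_a-p_a)_a$ and $S^\vee=\{\bp:\bp^*\notin S\}$. Then $\Omega_{S^\vee}$ is the annihilator of $\Omega_S$ for the pairing $\int_Y\alpha\wedge\alpha'$. Since $W_{\bp^*}=1/W_\bp$, we have $Q^\vee=P$ and $(P\cup Q)^\vee=P\cap Q$.

Let $\iota:Y\to\oM$ be the inclusion. Write $\ext(\gamma)=\chi(r)\gamma$ for the extension of a form on $Y$ to $\oM$, where $\chi$ vanishes near $r=0$ and equals $1$ near $r=L$. A smooth form on $M$ is \emph{eventually constant} if near $r=L$ it is the pullback of a form on $Y$, its \emph{limit}. Fix a smooth map $\rho:M\to\oM$ which changes only the coordinate $r$, is the identity near $r=0$, and sends $(r,y)$ to $(L,y)$ for $r$ near $L$. For a form $\omega$ on $\oM$, the form $\rho^*\omega$ is eventually constant with limit $\iota^*\omega$, and $\rho^*$ preserves integrals of $n$-forms. Conversely, a closed eventually constant form $\omega$ extends to $\oM$. By the homotopy formula, $\omega-\rho^*\omega$ is then the differential of a compactly supported form.

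\subsection{Hilbert Complexes}

We use the following facts from \cite{BL}.
\begin{itemize}
\item[i)] The spaces $\calH^k_{M,m}$ and $\calH^k_{m,M}$ are isomorphic to the reduced cohomologies $\overline H^k_{max}=\ker d_{max}/\overline{\ran d_{max}}$ and $\overline H^k_{min}=\ker d_{min}/\overline{\ran d_{min}}$. These are quasi-isometry invariants. We may therefore take $g$ and the $u_a$ smooth, and then every class has a smooth representative.
\item[ii)] Since $d_{max}^*=\delta_{min}$ and the Hodge star exchanges $\ker\delta_{min}$ with $\ker d_{min}$, the pairing $\int_M\omega\wedge\omega'$ between $\overline H^k_{max}$ and $\overline H^{n-k}_{min}$ is continuous and nondegenerate.
\item[iii)] The unreduced cohomology $H^*_{max}$ can be computed with smooth forms. If it is finite dimensional, then so is $H^*_{min}$, and both equal their reduced versions.
\end{itemize}

\section{Proof of Theorem \ref{th:flag}(i)}

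\subsection{Preliminary propositions}

\begin{proposition}\label{prop:T}
There are degree preserving operators $T_\nu$, $\nu=1,2,\dots$, on $L^2\Omega^*(Y)$ such that:
\begin{itemize}
\item[(1)] each $T_\nu$ has finite rank and a smooth kernel;
\item[(2)] $T_\nu$ commutes with $d$ and induces the identity on $H^*(Y)$;
\item[(3)] $T_\nu$ preserves $\Omega_S$ for every admissible $S$;
\item[(4)] $\sup_\nu\|T_\nu\|<\infty$, and $T_\nu\alpha\to\alpha$ in $C^\infty$ for every smooth $\alpha$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose finitely many flag-preserving vector fields $\zeta_e$ which span $TY$ everywhere. On complexified forms put
\[
\Delta=c_0-\sum_e\calL_{\zeta_e}^2 ,
\]
with a constant $c_0>0$ to be chosen. This operator is elliptic with positive scalar principal symbol, so its spectrum is discrete. It commutes with $d$ and acts on $H^*(Y)$ as $c_0$.

Let $N=n+2$ and $\theta_0=\pi/(3N)$. Since $\calL_\zeta^*+\calL_\zeta$ has order zero,
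\[
\mathrm{Re}\langle\Delta\alpha,\alpha\rangle\ge c_1\|\alpha\|_{H^1}^2+(c_0-C)\|\alpha\|^2,\qquad
|\mathrm{Im}\langle\Delta\alpha,\alpha\rangle|\le C\|\alpha\|_{H^1}\|\alpha\|,
\]
with $c_1>0$ and $C$ independent of $c_0$. Fix $c_0$ so large that the numerical range lies in $\{\mathrm{Re}\,z\ge1,\ |\arg z|\le\theta_0/2\}$. Then
\begin{equation}\label{eq:sector}
\|(z-\Delta)^{-1}\|\le C/|z|\qquad\text{for }|\arg z|\ge\theta_0 .
\end{equation}
For admissible $S$, the same reasoning applies to the restriction of $\Delta$ to $\Omega_S$. So the resolvent preserves $\Omega_S$ for $z<0$, and by analytic continuation for all $z$ in the resolvent set.

We also need a bound inside the sector. The operator $\Delta^{-n}$ has order $-2n$, so it is of trace class. The entire function $D(w)=\det(1-w\Delta^{-n})$ has order at most one, and
\[
|D(w)|\,\|(1-w\Delta^{-n})^{-1}\|\le e^{C|w|}
\]
by \cite[Theorem V.5.1]{GK}. For every $\epsilon>0$, a nonzero entire function of order at most one has modulus at least $\exp(-|w|^{1+\epsilon})$ on arbitrarily large circles \cite[\S8.711]{Ti}. Now
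\[
(z-\Delta)^{-1}=-\Delta^{-1}\sum_{a=0}^{n-1}z^a\Delta^{-a}\,(1-z^n\Delta^{-n})^{-1}.
\]
So there are radii $R_l\to\infty$ such that
\begin{equation}\label{eq:circles}
\|(z-\Delta)^{-1}\|\le\exp(|z|^{n+1})\qquad\text{for }|z|=R_l .
\end{equation}

For $t>0$ let $U_t=\{|\arg z|\le\theta_0\}\cup\{|z|\le t^{-1/N}\}$, and put
\[
G_t=\frac1{2\pi\sqrt{-1}}\int_{\partial U_t}e^{-tz^N}(z-\Delta)^{-1}\,dz .
\]
In the sector $|\arg z|\le\theta_0$ we have $\mathrm{Re}\,z^N\ge|z|^N/2$. Rescaling $z$ by $t^{1/N}$ and using (\ref{eq:sector}) gives $\|G_t\|\le C$. Together with the identity $(z-\Delta)^{-1}\alpha=z^{-1}\alpha+z^{-1}(z-\Delta)^{-1}\Delta\alpha$, the same rescaling gives
\[
\|G_t\alpha-\alpha\|\le Ct^{1/N}\|\Delta\alpha\| .
\]
Let $G_{t,l}$ be the same integral taken over the boundary of $U_t\cap\{|z|\le R_l\}$. As $N>n+1$, (\ref{eq:sector}) and (\ref{eq:circles}) show that $G_{t,l}\to G_t$ in norm as $l\to\infty$. Choose $l(\nu)$ with $R_{l(\nu)}>c_0$ and $\|G_{1/\nu,l(\nu)}-G_{1/\nu}\|\le1/\nu$, and set
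\[
T_\nu=e^{c_0^N/\nu}\,G_{1/\nu,\,l(\nu)} .
\]
The contour is symmetric under conjugation, so $T_\nu$ is real. It encloses finitely many eigenvalues, and the generalized eigenforms of $\Delta$ and $\Delta^*$ are smooth. This gives (1). Properties (2) and (3) follow from the corresponding properties of the resolvent, which acts on cohomology as $(z-c_0)^{-1}$. The estimates above give (4) with convergence in $L^2$. Since $T_\nu$ commutes with all powers of $\Delta$, the convergence holds in every Sobolev norm.
\end{proof}

The next proposition is the usual normal form for a map of filtered spaces (compare \cite{Ba}), together with a statement about norms.

\begin{proposition}\label{prop:bases}
Let $E$ be a finite dimensional subcomplex of $\Omega^*(Y)$. There are bases $\{e_\mu\}_{\mu\in J_0}$ of $E^{k-1}$ and $\{\eps_\mu\}_{\mu\in J_1}$ of $E^k$ such that $de_\mu=\eps_\mu$ for $\mu\in J_0\cap J_1$ and $de_\mu=0$ for $\mu\in J_0\setminus J_1$, and such that, uniformly in $r$,
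\[
\Big\|\sum y_\mu e_\mu\Big\|_r^2\asymp\sum y_\mu^2\|e_\mu\|_r^2,\qquad
\Big\|\sum x_\mu\eps_\mu\Big\|_r^2\asymp\sum x_\mu^2\|\eps_\mu\|_r^2 .
\]
\end{proposition}

\begin{proof}
By (C) we can list the multidegrees of total degree $k$ as $\bp_1,\bp_2,\dots$ with $W_{\bp_{t+1}}\le CW_{\bp_t}$. Let $E^k_t\subset E^k$ be the subspace on which the first $t$ components vanish. Filter $E^{k-1}$ in the same way. Triangular row and column operations reduce any matrix to a partial permutation matrix. So there are bases adapted to the two filtrations in which $d$ has the stated form.

Let $\bp_t$ be the first multidegree occurring in $\eps_\mu$, so that $\|\eps_\mu\|_r^2\asymp W_{\bp_t}$. The coordinate $x_\mu$ vanishes on $E^k_t$. Hence $|x_\mu(\alpha)|\le C\sum_{t'\le t}\|\alpha_{\bp_{t'}}\|$ for $\alpha\in E^k$, and so $x_\mu(\alpha)^2\|\eps_\mu\|_r^2\le C\|\alpha\|_r^2$. The opposite estimate is the triangle inequality. The same argument applies in degree $k-1$.
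\end{proof}

\begin{proposition}\label{prop:scalar}
Let $w,\tilde w$ be positive smooth functions on $[0,L)$.
\begin{itemize}
\item[(1)] If $\int1/w=\infty$, there are smooth compactly supported functions $0\le\chi_\nu\le1$ on $[0,L)$, equal to $1$ on any given compact set for large $\nu$, with $\int w\chi_\nu'^2\to0$.
\item[(2)] Let $x$ be smooth with $\int(wx'^2+\tilde wx^2)<\infty$. Put $x_\infty=0$ if $\int1/w=\infty$, and $x_\infty=\lim_{r\to L}x(r)$ otherwise. If $x_\infty\ne0$ then $\int\tilde w<\infty$. Moreover $x$ is a limit, in the norm given by this integral, of smooth functions equal to $x$ on a prescribed compact interval and equal to $x_\infty$ near $L$.
\end{itemize}
\end{proposition}

\begin{proof}
For (1) take $\chi_\nu=\psi(\nu^{-1}\int_0^r1/w)$, with $\psi$ a fixed cutoff function.

For (2), suppose first that $\int1/w=\infty$. The truncations $\max(-t,\min(x,t))$ converge to $x$ in norm as $t\to\infty$, and for bounded $x$ we have $\chi_\nu x\to x$. Suppose next that $\int1/w<\infty$. Then $x'\in L^1$, so $x_\infty$ exists. If it is nonzero then $\int\tilde w<\infty$, and we may subtract it from $x$. Once $x_\infty=0$, the functions $\sgn(x)\max(|x|-\epsilon,0)$ have compact support, and they converge to $x$ by dominated convergence. In both cases we finish by mollifying and by patching with $x$ using a fixed cutoff function.
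\end{proof}

\begin{proposition}\label{prop:dual}
Let $\calR$ be a space of closed $(k-1)$-forms on $Y$ which contains the exact ones, and let $S$ be admissible. Suppose that $\gamma\in\Omega^{k-1}(Y)$ satisfies $\int_Y\gamma\wedge\theta=0$ for every $\theta\in\Omega^{n-k}_{S^\vee}$ which annihilates $\calR$. Then $T_\nu\gamma\in\calR+\Omega_S$ for all $\nu$.
\end{proposition}

\begin{proof}
Let $\ell$ be a linear functional on the finite dimensional space $\ran T_\nu$ which vanishes on $T_\nu(\calR+\Omega_S)$. As $T_\nu$ has a smooth kernel, $\ell(T_\nu\alpha)=\int_Y\alpha\wedge\theta$ for some smooth $\theta$. This $\theta$ annihilates $\calR$ and $\Omega_S$, so $\ell(T_\nu\gamma)=0$. Hence $T_\nu\gamma\in T_\nu(\calR+\Omega_S)$. By Proposition \ref{prop:T}(2) and (3), that space is contained in $\calR+\Omega_S$.
\end{proof}

\subsection{Density lemma}

The following lemma takes the place of the Poincar\'e lemma in the sheaf-theoretic proofs.

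\begin{lemma}\label{lem:density}
Pullback by $\rho$ defines maps $Z^k(P)\to\overline H^k_{max}$ and $Z^k(P\cap Q)\to\overline H^k_{min}$, and both have dense image.
\end{lemma}

\begin{proof}
By (\ref{eq:PQ}), a closed eventually constant form $\omega$ with limit $\omega_\infty\in\Omega_P$ is in $L^2$, so it lies in $\ker d_{max}$. Suppose that also $0\ne\omega_\infty\in\Omega_Q$, and apply Proposition \ref{prop:scalar}(1) with $w=\|\omega_\infty\|_r^2$. Then $\chi_\nu\omega\to\omega$ and $d(\chi_\nu\omega)=\chi_\nu'dr\wedge\omega_\infty\to0$, so $\omega\in\ker d_{min}$. Thus the maps are defined. It remains to approximate a given class by closed eventually constant forms with limit in $\Omega_P$, or in $\Omega_{P\cap Q}$ in the minimal case.

\emph{Step 1: reduction to finite rank.} Let $\omega$ be a smooth representative, equal to $\alpha+dr\wedge\beta$ on the end. Fix $0<r_1<r_2<L$. Subtract $d(\chi\int_{r_1}^r\beta)$, where $\chi\in C_0^\infty(0,L)$ equals $1$ near $[r_1,r_2]$. After this, $\omega$ is the pullback of a closed form $\alpha_0$ near $[r_1,r_2]\times Y$. By Proposition \ref{prop:T} and Hodge theory on $Y$, we have $T_\nu\alpha_0=\alpha_0+d\xi_\nu$ with $\xi_\nu\to0$ in $C^\infty$. Let $\psi(r)$ equal $0$ near $r_1$ and $1$ near $r_2$. Define $\omega_\nu$ to be
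\[
\alpha_0+d(\psi\xi_\nu)\ \text{ for }r_1\le r\le r_2,\qquad
T_\nu\omega=T_\nu\alpha+dr\wedge T_\nu\beta\ \text{ for }r\ge r_2,
\]
and $\omega$ elsewhere. This form is smooth and closed. By (\ref{eq:uniform}) and dominated convergence, $\omega_\nu\to\omega$ in $L^2$. So it is enough to approximate each $\omega_\nu$.

\emph{Step 2: the maximal case.} Fix $T=T_\nu$ and apply Proposition \ref{prop:bases} to $E=\ran T$. On the end,
\[
T\omega=\sum_{J_1}x_\mu(r)\eps_\mu+\sum_{J_0}y_\mu(r)\,dr\wedge e_\mu .
\]
Since $T\omega$ is closed, $x_\mu'=y_\mu$ for $\mu\in J_0\cap J_1$, and $x_\mu'=0$ for $\mu\in J_1\setminus J_0$. Thus
\begin{equation}\label{eq:split}
T\omega=\sum_{J_0\cap J_1}d(x_\mu e_\mu)+\sum_{J_0\setminus J_1}y_\mu\,dr\wedge e_\mu+\sum_{J_1\setminus J_0}x_\mu\eps_\mu .
\end{equation}
Each term is separately in $L^2$, by Proposition \ref{prop:bases}. In the first sum, replace $x_\mu$ by the approximations of Proposition \ref{prop:scalar}(2), with $w=\|e_\mu\|_r^2$ and $\tilde w=\|\eps_\mu\|_r^2$. In the second sum, cut off $y_\mu$ near $L$. Make no change for $r\le r_2$, and leave the third sum as it is. The resulting forms are closed and eventually constant, and they converge to $\omega_\nu$. Their limit at $r=L$ is $\sum_{J_1}x_{\mu,\infty}\eps_\mu$, where $x_{\mu,\infty}$ means the constant $x_\mu$ if $\mu\notin J_0$. Whenever $x_{\mu,\infty}\neq0$ we have $\int\|\eps_\mu\|_r^2<\infty$. So this limit lies in $\Omega_P$.

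\emph{Step 3: the minimal case.} Suppose now that $\omega\in\ker d_{min}$. We must show that $x_{\mu,\infty}=0$ whenever $\eps_\mu\notin\Omega_Q$. If $\mu\in J_0$ and $e_\mu\in\Omega_Q$, this holds by the definition of $x_{\mu,\infty}$ and (\ref{eq:PQ}). So assume that $\mu\notin J_0$ or $e_\mu\notin\Omega_Q$.

Choose smooth compactly supported forms $\omega^t\to\omega$ with $d\omega^t\to0$. Let $x^t_\mu$ and $y^t_\mu$ be the coefficients of $T\omega^t$, with $y_\mu=y_\mu^t=0$ if $\mu\notin J_0$. The coefficient of $dr\wedge\eps_\mu$ in $T\,d\omega^t$ is $(x^t_\mu)'-y^t_\mu$. By (\ref{eq:uniform}) and Proposition \ref{prop:bases}, it tends to zero in $L^2(\|\eps_\mu\|_r^2\,dr)$. Likewise $y^t_\mu\to y_\mu$ in $L^2(\|e_\mu\|_r^2\,dr)$ if $\mu\in J_0$. The reciprocals of these weights are integrable, so $(x^t_\mu)'\to y_\mu=x_\mu'$ in $L^1$. Passing to the limit in $x_\mu^t(r)=-\int_r^L(x_\mu^t)'$ gives $x_\mu(r)=-\int_r^Lx_\mu'$. Hence $x_{\mu,\infty}=0$.
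\end{proof}

\begin{proof}[Proof of Theorem \ref{th:flag}(i)]
Let $(S,S')$ be $(P,P\cup Q)$ or $(P\cap Q,Q)$. We must identify the kernel of the map on $Z^k(S)$ given by Lemma \ref{lem:density}. By fact ii) and the lemma in degree $n-k$, the kernel consists of those $\omega$ with
\begin{equation}\label{eq:annih}
\int_{\oM}\omega\wedge\omega'=0\qquad\text{for all }\omega'\in Z^{n-k}(S'^\vee).
\end{equation}
This is a closed condition, and by Stokes' theorem it holds on $Z^k(S)\cap dC^{k-1}(S')$.

Conversely, assume (\ref{eq:annih}). Taking $\omega'$ with $\iota^*\omega'=0$, we see from Lefschetz duality that $\omega=d\eta$ for some smooth $\eta$ on $\oM$. Put $\gamma=\iota^*\eta$. Let $\calR^j$ be the space of pullbacks to $Y$ of closed $j$-forms on $\oM$. It contains the exact forms, and by Lefschetz duality $\calR^{n-k}$ is the annihilator of $\calR^{k-1}$. By Stokes' theorem, (\ref{eq:annih}) says that $\gamma$ annihilates $\calR^{n-k}\cap\Omega_{S'^\vee}$. Proposition \ref{prop:dual} therefore gives closed forms $\eta_\nu$ on $\oM$ with $T_\nu\gamma-\iota^*\eta_\nu\in\Omega_{S'}$. Then
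\[
\eta+\ext(T_\nu\gamma-\gamma)-\eta_\nu\in C^{k-1}(S').
\]
The differential of this form has pullback $T_\nu\iota^*\omega\in\Omega_S$, and it converges to $\omega$ in $C^\infty$. So $\omega$ lies in the closure of $Z^k(S)\cap dC^{k-1}(S')$.
\end{proof}

\subsection{Unreduced cohomology}

In general $d$ does not have closed range. The following criterion covers the metrics of \cite{Hu} for all $c\ge0$.

\begin{proposition}\label{prop:closed}
In the setting of Theorem \ref{th:flag}, suppose that $L<\infty$, that $u_0$ is bounded, and that each $W_\bp$ is comparable to a monotone function. Then $H^*_{max}\cong\calH^*_{M,m}$ and $H^*_{min}\cong\calH^*_{m,M}$, and these spaces are finite dimensional.
\end{proposition}

\begin{proof}
Let $\Pi$ be the Riesz projection of $\Delta$ at $c_0$, and let $G=(\Delta-c_0)^{-1}(1-\Pi)$. Both are contour integrals of the resolvent, so (\ref{eq:uniform}) applies to $\Pi$ and to the bounded operators $\calL_{\zeta_e}G$. Contraction with $\zeta_e$ has norm at most $Cu_0(r)$ for $\|\cdot\|_r$. Hence $K=-\sum_e i_{\zeta_e}\calL_{\zeta_e}G$ is bounded for $\|\cdot\|_r$, uniformly in $r$, and $dK+Kd=1-\Pi$. For a smooth closed $L^2$ form $\omega$ we obtain $\omega-\Pi\omega=d(K\alpha-dr\wedge K\beta)$ on the end.

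Decompose $\Pi\omega$ as in (\ref{eq:split}). Write the terms of the second sum also as $d(x_\mu e_\mu)$, where $x_\mu'=y_\mu$. Let $w$ be a monotone function comparable to $\|e_\mu\|_r^2$. The Schwarz inequality gives $w(r)|x_\mu(r)-x_\mu(r_*)|^2\le L\int wx_\mu'^2$, with $r_*=0$ if $w$ decreases and $r_*=L$ if $w$ increases. In the first case $x_\mu e_\mu\in L^2$. In the second case $(x_\mu-x_\mu(L))e_\mu\in L^2$, and its differential is in $L^2$ by Proposition \ref{prop:scalar}(2).

So on the end $\omega$ is $L^2$ cohomologous to a constant form in the finite dimensional space $\ran\Pi$. Hence a subspace of finite codimension in $H^k_{max}$ lies in the image of the finite dimensional space $H^k_c(M)$. Now apply fact iii).
\end{proof}

\section{Proof of Theorem \ref{th:hodge}}\label{sec:hodge}

Take $m=1$ and $V_1=\ker d\phi$. The bidegree $(k-q,q)$ has weight $W^k_q$, and $W^k_{q-1}/W^k_q=(v/u)^2$ is bounded. So (C) holds, and $\Omega^k_P$ and $\Omega_Q^k$ consist of the forms of fibre degree at most $j_k$ and $l_k$ respectively. Write $C^k[j]$ and $Z^k[j]$ for the spaces defined by the condition that the pullback to $Y$ have fibre degree at most $j$. By Theorem \ref{th:flag}(i), $\calH^k$ contains as a dense subspace the Hausdorff quotient of
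\[
I=Z^k[j]\big/\big(Z^k[j]\cap dC^{k-1}[i]\big).
\]
The denominator is a continuous linear image of a Fr\'echet space, so it is closed if it has finite codimension. Thus $\calH^k\cong I$ whenever $I$ is finite dimensional.

If $j\le i$, then $I$ is by definition the image of $\IH^k_{[j]}$ in $\IH^k_{[i]}$. From now on let $j>i$.

Suppose that (a) or (b) holds for some $q\le j$. Work in a trivialization $U\times F$ over a ball $U\subset B$. Put $\gamma=\xi\wedge\psi$ and $\gamma'=\xi'\wedge\psi'$, where $\xi,\xi'$ are compactly supported forms on $U$ and $\psi,\psi'$ are forms on $F$, with $\deg\xi'=b-k+q$ and $\deg\psi'=f-q$. We choose them as follows.
\begin{itemize}
\item[(a)] Take $\deg\xi=k-q-1$ and $\deg\psi=q$, with $\psi,\psi'$ closed, $\int_F\psi\wedge\psi'\ne0$ and $\int_U\xi\wedge d\xi'\ne0$.
\item[(b)] Take $\deg\xi=k-q$ and $\deg\psi=q-1$, with $\int_U\xi\wedge\xi'\ne0$ and $\int_F\psi\wedge d\psi'\ne0$.
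\end{itemize}
In both cases $\int_Y\gamma\wedge d\gamma'\ne0$. The form $d\gamma$ has fibre degree at most $q\le j$, and $d\gamma'$ has fibre degree less than $f-i$. So $d\ext\gamma\in Z^k[j]$, and pairing with $d\ext\gamma'$ is a continuous functional which vanishes on $dC^{k-1}[i]$. Its value on $d\ext\gamma$ is $\int_Y\gamma\wedge d\gamma'$. We can choose infinitely many such pairs with disjoint supports, by shrinking the supports of $\xi,\xi'$ in case (a) and of $\psi,\psi'$ in case (b). Hence $\calH^k$ is infinite dimensional.

Suppose finally that no $q\le j$ satisfies (a) or (b). If $k\le i+1$, the conditions defining $Z^k[j]$ and $C^{k-1}[i]$ are vacuous, and $I=H^k(M)$. Let $k>i+1$. The map $\IH^k_{[i]}\to I$ is injective by definition, and we show that it is onto. Let $\omega\in Z^k[j]$, and suppose that the highest fibre degree $q$ occurring in $\iota^*\omega$ exceeds $i$. Since (b) fails, $q=i+1$. Since (a) fails, $H^q(F)=0$. The component of $\iota^*\omega$ of fibre degree $q$ is closed along the fibres. By fibrewise Hodge theory, it is the fibre differential of a smooth form $\gamma$ of fibre degree $i$. Then $\omega-d\ext\gamma$ lies in $Z^k[i]$ and has the same class in $I$. \qed

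\section{Intersection pairings}

In this section and the next, $n=2k$ with $k$ even. For a symmetric form on a real vector space, let $\sigma_+$ and $\sigma_-$ be the suprema of the dimensions of its positive and negative definite subspaces. Both are finite exactly when the form has finite rank. A continuous form has the same $\sigma_\pm$ on a dense subspace. The next lemma is a version of Novikov additivity.

\begin{lemma}\label{lem:novikov}
Let $\calB_S$ be the space of exact $k$-forms in $\Omega_S$. Give $Z^k(S)$ and $H^k(\oM,Y)$ the form $\int_{\oM}\omega\wedge\omega'$. Then
\[
\sigma_\pm(Z^k(S))=\sigma_\pm(H^k(\oM,Y))+\sigma_\pm(\Lambda|_{\calB_S})+t,
\]
where $t$ is the dimension of the image of $Z^k(S)$ in $H^k(Y)$.
\end{lemma}

\begin{proof}
Let $Z_1\subset Z^k(S)$ consist of the forms whose pullback to $Y$ is exact, and let $Z_0\subset Z_1$ consist of those whose pullback is zero. By Stokes' theorem, for closed $\omega$,
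\begin{equation}\label{eq:stokes}
\int_{\oM}d\ext\gamma\wedge\omega=\int_Y\gamma\wedge\iota^*\omega .
\end{equation}
Now $Z_1$ is the sum of $Z_0$ and $\{d\ext\gamma:d\gamma\in\Omega_S\}$. By (\ref{eq:stokes}) these subspaces are orthogonal, and the form on the second is pulled back from $\Lambda|_{\calB_S}$. The form on $Z_0$ is pulled back from $H^k(\oM,Y)$. This accounts for the first two terms.

Choose $\omega_1,\dots,\omega_t\in Z^k(S)$ which give a basis of $Z^k(S)/Z_1$. Choose closed forms $\gamma_a$ on $Y$ with $\int_Y\gamma_a\wedge\iota^*\omega_{a'}=\delta_{aa'}$. By (\ref{eq:stokes}), the forms $d\ext\gamma_a$ lie in $Z_0$, their annihilator in $Z^k(S)$ is $Z_1$, and together with the $\omega_a$ they span a nondegenerate subspace of type $(t,t)$. The orthogonal complement of this subspace is a complement in $Z_1$ to the span of the $d\ext\gamma_a$. That span is null in $Z_1$, so the complement has the same $\sigma_\pm$ as $Z_1$.
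\end{proof}

By Lemma \ref{lem:density}, the spaces $\overline H^k_{min}$ and $Z^k(P\cap Q)$ have the same $\sigma_\pm$. So Lemma \ref{lem:novikov} with $S=P\cap Q$ proves Theorem \ref{th:flag}(ii).

\section{Signature of the end}

We return to a fibre bundle and prove Theorem \ref{th:signature}. Let $\calF^p$ be the space of forms on $Y$ of base degree at least $p$, so that $\calF^p\wedge\calF^{p'}=0$ when $p+p'>b$. Let $\calB_p$ be the space of exact $k$-forms in $\calF^p$. For $s=2p-b$ put
\[
N_s=\{\gamma\in\calF^{b-p}\cap\Omega^{k-1}(Y):\ d\gamma\in\calF^p\}.
\]
For $s\ge0$ this space maps onto the term $E_s^{(b-s)/2,\,(f-1+s)/2}$ of the Leray--Serre spectral sequence. The form $\int_Y\gamma\wedge d\gamma'$ on $N_s$ descends to the form $\langle x\cdot d_sx',[Y]\rangle$ on that term.

Dai's invariant $\tau_s$, $s\ge2$, is the signature of $\langle x\cdot d_sx',[Y]\rangle$ on the whole part of $E_s$ of total degree $k-1$, with $Y$ oriented as the boundary of $\oM$. This form pairs base degree $a$ only with base degree $b-s-a$. So $\tau_s$ is the signature of $\Lambda$ on $dN_s$ if $s\equiv b\pmod 2$ and $s\le b$, and it is zero otherwise.

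\begin{lemma}\label{lem:step}
Suppose that $\Lambda$ has finite rank on $\calB_p$, and let $s=2p-b$. Then $\sgn(\Lambda|_{\calB_p})-\sgn(\Lambda|_{\calB_{p+1}})$ equals $\tau_s$ if $s\ge2$, and equals $0$ if $s\le1$.
\end{lemma}

\begin{proof}
For a symmetric form of finite rank, the signatures of a subspace and of its annihilator add up to the total signature. So the difference in question is the signature on the annihilator $\calB'$ of $\calB_{p+1}$ in $\calB_p$.

We have $dN_s\subset\calB'$, because $\calF^{b-p}\wedge\calF^{p+1}=0$. Conversely, let $d\gamma\in\calB'$. Apply Proposition \ref{prop:dual} with $\calR$ the space of all closed $(k-1)$-forms, whose annihilator is the space of exact $k$-forms, and with $\Omega_S=\calF^{b-p}$. It gives $T_\nu\gamma\in\calR+\calF^{b-p}$. Since $dT_\nu\gamma\in\calF^p$, we get $dT_\nu\gamma\in dN_s$. As $T_\nu\gamma\to\gamma$, the space $dN_s$ is dense in $\calB'$ and has the same signature. For $s\ge2$ this signature is $\tau_s$.

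If $s<0$, then $\Lambda$ vanishes on $dN_s$, because $2(b-p)>b$. If $s=1$ and $H^{f/2}(F)=0$, it vanishes because the relevant $E_1$ term is zero. The two remaining cases cannot occur. Indeed, use construction (b) of Section \ref{sec:hodge} with $q=(f+1)/2$ if $s=0$, and construction (a) with $q=f/2$ if $s=1$ and $H^{f/2}(F)\ne0$. This gives infinitely many disjointly supported pairs $\gamma,\gamma'\in N_s$ with $\int_Y\gamma\wedge d\gamma'\neq0$, contradicting finite rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:signature}]
Since $b+f=2k-1$, the bidegree $(p,k-p)$ has weight $\lambda_{2p-b}$. Since $\lambda_{s+1}\le C\lambda_s$, the set $\Sigma$ contains $s+1$ whenever it contains $s$. Hence the space $\calB$ of Theorem \ref{th:flag}(ii) is $\calB_{p_0}$, where $p_0$ is the least $p\in\{0,\dots,b\}$ with $2p-b\in\Sigma$. If there is no such $p$, then $\calB=0$ and both assertions are immediate. Otherwise, summing Lemma \ref{lem:step} over $p_0\le p\le b$ gives the formula whenever the signature is defined.

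If $1\notin\Sigma$, then $2p_0-b\ge2$, so $j=k-p_0$ satisfies $2j<f$. By Stokes' theorem, the form on $Z^k(P\cap Q)=Z^k[j]$ then descends to the finite dimensional space $\IH^k_{[j]}(X,B)$. So the signature is defined.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Complete metrics}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Here $dr=R^c\,dR$, $u=1$, $v=R^c$ and $L=\infty$. We have $\int W^k_q\,dr=\int R^{c(f-2q+1)}dR$ and $\int dr/W^k_q=\int R^{c(2q-f+1)}dR$. The first is finite exactly when $q<\frac{f+1}2+\frac1{2c}$, that is, when $q\le\lfloor\frac{f-1}2\rfloor-\kappa$. The second is infinite exactly when $q\le\frac{f-1}2-\frac1{2c}$, that is, when $q\le\lfloor\frac f2\rfloor+\kappa$. As $\kappa\ge0$, the first case of Theorem \ref{th:hodge} gives the Hodge formula.

Next, $\int\lambda_s\,dr=\int R^{cs}dR$, so $\Sigma=\{s>-1/c\}$. This set does not contain $1$. Only those $s$ with $s\equiv b\equiv f+1\pmod 2$ contribute, and for them $s>-1/c$ is equivalent to $s\ge2+2\kappa$.
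\end{proof}

The Tian--Yau metrics \cite{TY} live on the complement $M$ of a smooth anticanonical divisor $B$ in a Fano manifold $X$ of complex dimension $N\ge2$. Their ends are of the form (\ref{eq:metric}), with circle fibres and with $u\sim r^{1/(N+1)}$, $v\sim r^{(1-N)/(N+1)}$. Thus $W^k_0\sim r^{(N-1-2k)/(N+1)}$ and $W^k_1\sim r^{(3N-1-2k)/(N+1)}$. The pair $(j,i)$ is $(-1,0)$ for $k<N$, $(-1,1)$ for $k=N$, and $(0,1)$ for $k>N$. Since $\IH^*_{[0]}=H^*(X)$ here, Theorem \ref{th:hodge} gives
\[
\calH^k_{(2)}\cong
\begin{cases}
\im(H^k_c(M)\to H^k(X)) & k<N,\\
\im(H^k_c(M)\to H^k(M)) & k=N,\\
\im(H^k(X)\to H^k(M)) & k>N.
\end{cases}
\]
The degrees $k\ne N$ are reported as known in \cite{GH}, and the case $N=2$ is treated in \cite{MZ}.

\subsection{The hypotheses cannot be omitted}

In all three examples $L=\infty$. In the first two, $\oM$ is a solid torus, $Y$ has angular coordinates $(x,y)$, and the $x$-circle bounds a disc. Note that $H^1(\oM,Y)=0$.

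\medskip\noindent\emph{The inequality $v\le Cu$.} Let $\phi(x,y)=x$, $\vartheta=dy-\mu\,dx$ and $g=dr^2+dx^2+e^{2r}\vartheta^2$. The data $\phi,u,v$ do not depend on the constant $\mu$. Theorem \ref{th:flag} applies to the transitive flag $V_1=\ker\vartheta$. In degree $0$ we have $\Omega_{P\cup Q}=0$, and in degree $1$ the space $\Omega_P$ consists of the multiples $a\vartheta$. If $\mu=0$, the forms $d\ext(a(y))$ show that $\calH^1_{(2)}$ is infinite dimensional. If $\mu$ is irrational, then $a\vartheta$ is closed only for constant $a$, and it extends to a closed form on $\oM$ only for $a=0$. So $\calH^1_{(2)}=0$. Thus when $v/u$ is unbounded, the answer is not determined by $\phi$, $u$ and $v$.

\medskip\noindent\emph{Transitivity.} Let $\vartheta=dy-\sin^2y\,dx$, $V_1=\ker\vartheta$ and $g=dr^2+e^{-6r}dx^2+e^{10r}\vartheta^2$. The weights of $1$, $dx$ and $\vartheta$ are $e^{2r}$, $e^{8r}$ and $e^{-8r}$. If $a\vartheta$ is closed, then $a\sin^2y$ is constant on the leaves of $\ker\vartheta$. Every leaf accumulates on $\{\sin y=0\}$, so $a=0$. Hence $I^1(P,P\cup Q)=0$.

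Now let $\eta_0$ be a function equal to $\tanh(e^{4r}\sin y)$ on the end. The $dr$, $dx$ and $\vartheta$ components of $d\eta_0$ have squared norms on $Y$ of orders $e^{-4r}$, $e^{-12r}$ and $e^{4r}$, so $d\eta_0\in L^2$. For any function $\eta$ with $d\eta\in L^2$, the limit of $\int_Y\eta\sin y\,dx\,dy$ as $r\to\infty$ exists and is bounded by $C\|d\eta\|$. This follows from the integrability of $e^{-2r}$ and the Poincar\'e inequality on $[0,1]\times Y$. The limit vanishes if $\eta\in L^2$, but it does not vanish for $\eta_0$. So $\calH^1_{(2)}\ne0$.

\medskip\noindent\emph{Condition (C).} Let $Y$ be the six dimensional nilmanifold with coframe $\xi_0,\dots,\xi_5$, where $\xi_0,\dots,\xi_3$ are closed and
\[
d\xi_4=\xi_0\wedge\xi_3-\xi_1\wedge\xi_2,\qquad d\xi_5=\xi_0\wedge\xi_3 .
\]
It is a tower of circle bundles, and it bounds a disc bundle $\oM$. Let $\varphi(r)\in[-1,1]$ be smooth and periodic, and equal to each of $\pm1$ on some interval. Put $g=dr^2+\sum e^{2a_ir}\xi_i^2$, where
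\[
(a_0,\dots,a_5)=(3,\ 2+\varphi,\ 2+\varphi,\ 1,\ 1,\ 5\varphi^2-8).
\]
The weights of $\xi_0\wedge\xi_3$, $\xi_1\wedge\xi_2$, $\xi_4$ and $\xi_5$ are $e^{ar}$, with $a$ equal respectively to
\[
5\varphi^2+2\varphi-7,\qquad 5\varphi^2-2\varphi-7,\qquad 5\varphi^2+2\varphi-1,\qquad 17+2\varphi-5\varphi^2 .
\]
The first two are not integrable, and the last is at least $e^{10r}$. Let $x(r)$ be a smooth function of $\varphi(r)$, equal to $1$ for $\varphi\ge\frac14$ and to $0$ for $\varphi\le-\frac14$. Then
\[
\omega_0=d(\xi_5-x\xi_4)=(1-x)\,\xi_0\wedge\xi_3+x\,\xi_1\wedge\xi_2-x'\,dr\wedge\xi_4
\]
is in $L^2$, and it extends to a closed form on $M$.

For a two-form $\omega$, let $A(r)$ be the mean over $\{r\}\times Y$ of the sum of its $\xi_0\wedge\xi_3$ and $\xi_1\wedge\xi_2$ coefficients. If $\omega=d\eta$, then $A$ is the mean of the $\xi_5$ coefficient of $\eta$. If $\omega$ is closed, then $A'$ is the mean of its $dr\wedge\xi_5$ coefficient. So $\lim_{r\to\infty}A(r)$ is a continuous functional on $\ker d_{max}$ which vanishes on $\ran d_{max}$. It also vanishes on $\rho^*Z^2(P)$, but it equals $1$ on $\omega_0$. Thus the first map of Theorem \ref{th:flag}(i) does not have dense image.

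\section{Further work}

Our theorems describe harmonic forms, or equivalently reduced cohomology. Proposition \ref{prop:closed} is only a sufficient condition for $d$ to have closed range, and we have not found a necessary and sufficient one in terms of $u$ and $v$.

The last two examples show that, without transitivity or without (C), there can be harmonic forms that are not accounted for by smooth boundary values. We do not know a general description in those cases. Riemannian foliations would be the natural class to examine first.

Finally, the cross-section $Y$ is smooth throughout this paper, so the spaces of higher depth in \cite{Bei} are not covered. Lemma \ref{lem:novikov} suggests that the $\tau$-invariant for several singular strata, asked for in \cite{Hu}, should be the signature of the linking form on the exact forms allowed by the perversity.

\end{document}
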